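# Sharp stability limits for trapped fermionic dipoles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much the shape of a harmonic trap can do for the stability of a polarized dipolar Fermi gas. We work in semiclassical theory and make no ansatz for the spatial density. For every triaxial trap with the dipoles along a principal axis, we prove that a stable density lies, point by point, between two explicit profiles. There is a single critical particle number, and at fixed mean trap frequency it lies strictly between two shape-independent values. Both bounds are optimal: they are approached by very prolate and very oblate traps, respectively. The result holds at every temperature, for the Thomas-Fermi-Dirac functional and for Hartree-Fock theory with a locally spheroidal momentum distribution. At zero temperature the critical dimensionless coupling lies between 1.635 and 3.149 in the first model, and between 1.36 and 2.42 in the second.

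## I. INTRODUCTION

Degenerate Fermi gases of polar molecules are now available [1], with dipolar forces strong enough to deform the Fermi surface by several percent [2]. These forces are partly attractive, so a sufficiently dense gas collapses. Flattening the trap along the dipoles favors repulsion, and one would like to know how much can be gained in this way.

Góral, Englert, and Rzążewski [3] first studied this question with the Thomas-Fermi-Dirac (TFD) functional. Their Gaussian ansatz predicted stability at any interaction strength once the trap aspect ratio exceeds 5.2. Later variational work added the exchange energy of a deformed Fermi surface [4], triaxial traps [5], and tilted dipoles [6]. The resulting thresholds still rise strongly with the aspect ratio.

Numerical studies showed that such ansätze miss a local collapse [7,8]. In the uniform gas, the first unstable density waves have wave vectors perpendicular to the dipoles [9]. The corresponding local criterion was applied to trapped gases in Refs. [10,11]. The work closest to ours is that of Baillie, Bisset, and Blakie [11], who combined it with numerical Hartree-Fock solutions to find the thresholds of cylindrical traps with aspect ratios 0.1, 1, and 10.

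The local criterion fixes the largest allowed peak density. The number of particles that goes with this peak is determined by a nonlinear, nonlocal equation, which has so far been solved trap by trap. Here we obtain optimal bounds on its solution for all trap shapes at once. The dipolar force is known to act like a contact force in extremely prolate or oblate clouds (see Ref. [12] for condensates). We prove that these two contact problems enclose every other geometry, and that the critical numbers converge to theirs. The key step is a maximum principle which shows that the nonlocal part of the mean field is largest at the trap center.

Section II defines the model, establishes a concavity property of the uniform gas, and derives the maximum principle. Section III contains the stability limits, their values, and a weaker bound that also covers tilted dipoles and Fermi surfaces of arbitrary shape.

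## II. SEMICLASSICAL MODEL

### A. General considerations

We set $\hbar=k_B=1$ and take the particle mass as unity. The dipoles point along $x_3$, and the trap is

$$V(\mathbf r)=\tfrac12\sum_{i=1}^3\omega_i^2x_i^2,\qquad \bar\omega=(\omega_1\omega_2\omega_3)^{1/3}. \tag{1}$$

The pair potential $g(1-3\cos^2\theta)/(4\pi r^3)$, with $g>0$, has the Fourier transform $g(k_3^2/k^2-\frac13)$. Let $P$ be the operator on $L^2(\mathbb R^3)$ that multiplies Fourier transforms by $k_3^2/k^2$, so that $0\le P\le1$.

In semiclassical theory, kinetic energy, entropy, and exchange are local in space. We collect them in the free-energy density $e(n)$ of the uniform gas. With $e_-(n)=e(n)-gn^2/6$, the total free energy is

$$E[n]=\int d\mathbf r\,\bigl[e_-(n)+Vn\bigr]+\frac g2\langle n,Pn\rangle. \tag{2}$$

Densities are nonnegative and bounded, with $\int(1+V)n<\infty$ and $N=\int n>0$.

For the gases considered here, $E$ has no global minimum in any trap. Indeed, take a prolate cloud with negative direct energy and compress it as $n\to\lambda^3n(\lambda\mathbf r)$. The direct energy grows like $-\lambda^3$, and the local free energy is bounded above by a multiple of $\lambda^2$. Stability must therefore be a local notion. We call $n$ *stable* if, for some $\eta>0$, it minimizes $E$ among all densities $n'$ with the same $N$ and $\|n'-n\|_\infty<\eta$.

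Two local chemical potentials will be needed,

$$h_-(n)=e'(n)-\tfrac13gn,\qquad h_+(n)=e'(n)+\tfrac23gn. \tag{3}$$

The analysis of the trapped gas uses only the following property.

**(H)** *The function $e$ is continuous on $[0,\infty)$ and $C^2$ on $(0,\infty)$, with $e(0)=0$ and $e'(n)=O(|\ln n|)$ as $n\to0$. There is a density $n_c$ such that $h_-'>0$ on $(0,n_c)$ and $h_-'<0$ on $(n_c,\infty)$. On $(0,n_c]$, the function $h_-$ is concave.*

### B. Local free energies

Let $f(m)$, $u=f'$, and $p=mu-f$ be the free-energy density, chemical potential, and pressure of the ideal Fermi gas at density $m$ and temperature $T\ge0$. Its logarithmic derivatives obey

$$1\le\gamma\equiv\frac{m^2u'}{p}\le\frac53,\qquad \nu\equiv-\frac{mu''}{u'}\ge\frac13. \tag{4}$$

To see this, regard $p$ as a function of $u$. Then $\gamma=p_u^2/(p\,p_{uu})$ and $\nu=p_up_{uuu}/p_{uu}^2$. Moreover $p\propto K_{5/2}$, where

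$$K_\alpha(u)=\int d\epsilon\,\frac{(u-\epsilon)_+^\alpha}{4T\cosh^2(\epsilon/2T)},$$

with $K_\alpha=u_+^\alpha$ at $T=0$. Hence $\gamma=\frac53K_{3/2}^2/(K_{5/2}K_{1/2})$ and $\nu=\frac13K_{3/2}K_{-1/2}/K_{1/2}^2$. The Cauchy-Schwarz inequality gives $\gamma\le\frac53$ and $\nu\ge\frac13$. Finally, $K_{5/2}$ is a convolution of log-concave functions and is thus log-concave, which means $\gamma\ge1$.

In the TFD model the momentum distribution is isotropic and $e=f$. By (4), $e''$ decreases strictly from $\infty$ to $0$, so (H) holds. It continues to hold if one adds the second-order energy of Ref. [13], which is a negative multiple of $n^{7/3}$.

The Hartree local-Fock (HLF) model of Baillie and Blakie [14] includes the deformation caused by exchange, and they found it to agree very closely with full Hartree-Fock calculations. At each point, the momentum distribution is a volume-preserving spheroidal stretch of an isotropic one. Let $1-b$ be the squared ratio of its transverse and axial widths. The stretch multiplies the kinetic energy by $\tau^{2/3}$ and produces the exchange energy density $-\frac g2n^2(D-\frac13)$, where

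$$\tau(b)=\frac{(1-2b/3)^{3/2}}{1-b},\qquad D(b)=\int_0^1\frac{\zeta^2\,d\zeta}{1-b(1-\zeta^2)}.$$

Consequently,

$$e_-(n)=\min_{b<1}\Bigl[\frac{f(n\tau)}{\tau}-\frac g2n^2D\Bigr]. \tag{5}$$

We now verify (H) for this model at every temperature.

Expanding the integrand gives $\frac{15}2D'=\sum_jc_jb^j$, with $c_0=1$ and $c_j/c_{j-1}=2(j+1)^2/[j(2j+5)]$. Thus $c_j\le\frac87$, and

$$R(b)\equiv\tfrac{15}2(1-b)D'=1+\frac b7-\sum_{j\ge3}r_jb^j,\qquad 0<r_j=\frac{(j-2)\,c_{j-1}}{j(2j+5)}<\frac1{21}. \tag{6}$$

On $(0,1)$ the function $R$ is positive and concave, and the integral representation shows that it vanishes as $b\to1$. Wherever $R'\ge0$ we have $R\ge1$, so $R'/R\le\frac17$ throughout.

Since $(\ln\tau)'=b/[(1-b)(3-2b)]$, we find

$$\frac{d\tau}{dD}=\frac{15\,\tau b}{2(3-2b)R},\qquad \frac{d\ln(d\tau/dD)}{d\ln\tau}=1+L,$$

with

$$L=\frac{1-b}{b^2}\,B,\qquad B=3-b(3-2b)\frac{R'}R>2.8. \tag{7}$$

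For $b\le\frac35$, Eq. (6) gives $R\ge1$, $|R'|\le\frac17$, and $|R''|<\frac32$. Hence $|B'|<2.2<B$. The logarithmic derivative of $(1-b)/b^2$ is below $-1$, so $L$ decreases on $(0,\frac35]$.

Negative $b$ raises both terms of (5) above their values at $b=0$. For $0<b<1$, the stationarity condition is

$$\frac{d\tau}{dD}=\frac{gm^2}{2p(m)},\qquad m=n\tau. \tag{8}$$

Put $\delta=2-\gamma\in[\frac13,1]$. At fixed $n$, the logarithm of the ratio of the two sides has derivative $1+L-\delta>0$ with respect to $\ln\tau$. The ratio runs from $0$ to $\infty$, because $\delta\le1$ and $R(1)=0$. The minimizer is therefore unique and smooth in $n$. It tends to $0$ as $n\to0$ and to $1$ as $n\to\infty$.

Let a dot denote $d/d\ln m$ along this family of minimizers. Equations (4) and (8) give

$$\sigma\equiv\frac{\dot\tau}\tau=\frac{\delta}{1+L}\in(0,1),\qquad \frac{\dot n}n=1-\sigma,\qquad \dot\delta=-\gamma(\delta-\nu).$$

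With $X=\tau u'(m)$ and $Z=X\delta/\gamma$, we also have

$$\dot X=(\sigma-\nu)X,\qquad \dot Z=(\sigma-2)Z+\nu X,\qquad g\dot D=(X+Z)\sigma.$$

Differentiating $h_-=u(m)-gnD$ twice, we obtain

$$h_-'=X-\frac{Z\sigma}{1-\sigma}-gD, \tag{9}$$

$$\frac{(1-\sigma)^3}{X}\,nh_-''=-\nu(1-\sigma)+\frac\delta\gamma\bigl[\sigma(1-\sigma)-\dot\sigma\bigr]. \tag{10}$$

Suppose that $h_-'\ge0$ at some density. Then $X>gD$. By (8) and $D\ge\frac13+\frac{2b}{15}\ge R/3$, this implies $\gamma>5b/(3-2b)$, that is,

$$b<\frac{3\gamma}{5+2\gamma}\le\frac35.$$

Equation (7) now gives $L>8/\gamma^2$, and so $\delta\sigma<(\delta\gamma)^2/8\le\frac18$. Since $L$ decreases in this range, $\dot\sigma\ge\sigma\dot\delta/\delta$. The right side of (10) is therefore at most

$$-\nu+\delta\sigma\Bigl(1+\frac{1-\sigma}\gamma\Bigr)<-\frac13+\frac14<0.$$

Thus $h_-''<0$ wherever $h_-'\ge0$. By (9), $h_-'$ is positive at low density. It is negative at high density, where $b>\frac35$. It has exactly one zero, then, and $h_-$ is concave below that zero. The behavior at $n\to0$ is that of the ideal gas. This proves (H) for the HLF model.

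### C. Local stability condition

We assume (H) from here on. Define

$$w=\mu-V-gPn,\qquad W=w+gn. \tag{11}$$

Moving a small amount of density between two bounded sets shows that a stable density obeys, for some $\mu$ and almost everywhere,

$$w=h_-(n)\ \text{ where }n>0,\qquad w\le h_-(0^+)\ \text{ where }n=0. \tag{12}$$

The criterion of Refs. [10,11] takes the following precise form. *A density is stable if and only if it obeys (12) and $\|n\|_\infty<n_c$.*

For sufficiency, let $n'\le n_c$ have the same particle number as $n$. Then

$$E[n']-E[n]=\int\bigl[e_-(n')-e_-(n)-w(n'-n)\bigr]+\frac g2\langle n'-n,P(n'-n)\rangle.$$

Both terms are nonnegative, because $e_-$ is convex on $[0,n_c]$ and $P\ge0$.

For necessity, we modulate a stable density in thin sheets parallel to the dipoles. Let $\chi$ be a periodic, two-valued function with mean zero and $|\chi|\le\eta/2$. Let $\Omega$ be a bounded set of positive measure on which $n+\min\chi$ is bounded below by a positive constant. On $\Omega$, add $\chi(jx_1)$ to $n$, and subtract its mean over $\Omega$ to conserve $N$.

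As $j\to\infty$, this perturbation tends weakly to zero, so its contributions linear in $V$ and $Pn$ vanish. The quadratic term containing $P$ vanishes too. Indeed, each harmonic of $\chi$ shifts the Fourier transform of $1_\Omega$ to $|k_1|\to\infty$, where $k_3^2/k^2\to0$. Stability thus requires

$$\int_\Omega d\mathbf r\,\Bigl[\overline{e_-(n+\chi)}-e_-(n)\Bigr]\ge0, \tag{13}$$

where the bar denotes the average over the values of $\chi$.

Let $\chi=\eta/2$ on a small fraction $\vartheta$ of each period. The integrand becomes

$$\vartheta\bigl[e_-(n+\eta/2)-e_-(n)-\tfrac\eta2h_-(n)\bigr]+O(\vartheta^2).$$

The bracket is negative for $n\ge n_c$, and by continuity also slightly below $n_c$. If $\|n\|_\infty\ge n_c$, we can choose $\Omega$ and $\vartheta$ so that (13) fails. This proves the criterion.

### D. Maximum principles

Fix $n_1<n_c$. Let $F$ be the inverse of $h_-$ on $(0,n_1]$, continued by its tangent line above $h_-(n_1)$ and by zero below $h_-(0^+)$. By (H), $F$ is convex, nondecreasing, and Lipschitz, and $0\le F(w)\le Ce^{cw}$ for some $C,c>0$. For densities not exceeding $n_1$, Eq. (12) is equivalent to

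$$n=F(\mu-V-gPn). \tag{14}$$

*Existence and regularity.* We use the splitting $P=\frac12(1+U)$ with $\|U\|\le1$, which is the reference-medium device known from composites [15]. Define $G(v)$ by $G=F(v-gG/2)$. Then (14) reads

$$n=G(v),\qquad v=\mu-V-\tfrac g2Un.$$

If $\ell$ is the Lipschitz constant of $F$, this map is a contraction of $L^2$ with ratio $q=g\ell/(2+g\ell)<1$. There is thus a unique solution for every $\mu$. It depends continuously on $\mu$, and uniqueness makes it even in each coordinate.

The solution belongs to $H^1$. To check this, note that

$$|\nabla G(v)|\le G'(v)|\nabla V|+q|U\nabla n|,\qquad G'(v)\le\min\{\ell,F(v+1)\}.$$

Where $g|Un|\le V$, the factor $G'(v)$ decays exponentially in $V$. Elsewhere, apart from the bounded set $V<1$, the quantity $|\nabla V|^2$ is bounded by a multiple of $|Un|^2$. The iterates $n^{(k)}$ starting from zero therefore satisfy

$$\|\nabla n^{(k+1)}\|_2\le C'(1+\|n^{(k)}\|_2)+q\|\nabla n^{(k)}\|_2,$$

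and stay bounded in $H^1$.

Since $\Delta P=\partial_3^2$, the function $w$ is a weak solution of the uniformly elliptic equation

$$\partial_1^2w+\partial_2^2w+\partial_3\bigl[(1+gF'(w))\,\partial_3w\bigr]=-\Delta V. \tag{15}$$

We use the interior estimates of Ref. [16], Theorems 8.17 and 8.24. On a unit ball, the Hölder norm of a solution is bounded by a constant times the sum of $\Delta V$ and its $L^2$ norm on the doubled ball. Its supremum obeys the same bound with only the positive part in the $L^2$ norm. The constant depends only on the ellipticity bounds.

Thus $w$ is continuous. For any constant $K$ we have $(w+K)_+\le g|Pn|$ far from the origin. Applying the supremum bound to $w+K$, with $K$ arbitrarily large, shows that $w\to-\infty$ at infinity.

*Smooth equations of state.* Suppose for the moment that $F$ is also smooth and vanishes on a half-line. Schauder regularity applied to (15) then makes $w$ smooth, and $n$ is smooth with compact support. As in Ref. [17], we introduce the Newtonian potential $\Phi=n*(4\pi r)^{-1}$. It obeys

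$$-\Delta\Phi=F(w),\qquad w=\mu-V+g\,\partial_3^2\Phi. \tag{16}$$

The trap is linear in the variables $x_i^2/2$, which suggests differentiating with respect to them. Put $\mathcal D_i=x_i^{-1}\partial_i$, and write $\Phi_i=\mathcal D_i\Phi$, $\Phi_{ij}=\mathcal D_i\mathcal D_j\Phi$, and $w_i=\mathcal D_iw$. For an even function $\phi$,

$$\mathcal D_i\phi=\int_0^1(\partial_i^2\phi)(\ldots,tx_i,\ldots)\,dt.$$

Hence $\mathcal D_i$ preserves smoothness, evenness, and the vanishing of all derivatives at infinity.

We also need the classical identity [18]

$$\mathcal D_i\Bigl(\partial_i^2+\frac{d-1}{x_i}\partial_i\Bigr)=\Bigl(\partial_i^2+\frac{d+1}{x_i}\partial_i\Bigr)\mathcal D_i.$$

It allows us to regard $|x_i|$ as a radial coordinate in a space whose dimension rises by two with each application of $\mathcal D_i$. Below, $\Delta$ is the Laplacian of the enlarged space, $\Delta_3$ is the part belonging to $x_3$, and $\Delta_\perp=\Delta-\Delta_3$.

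One differentiation of (16) gives

$$-\Delta\Phi_i=F'(w)\,w_i,\qquad w_i=-\omega_i^2+g\Delta_3\Phi_i. \tag{17}$$

It follows that $Y=w_i$ is negative outside a bounded set and satisfies

$$\Delta_\perp Y+\Delta_3(AY)=0, \tag{18}$$

with the smooth positive coefficient $A=1+gF'(w)$.

Any such $Y$ is nonpositive everywhere. Indeed, Kato's inequality [19] states that $\Delta\phi_+\ge1_{\{\phi>0\}}\Delta\phi$ in the sense of distributions. Applied in the two groups of variables separately, it gives $\Delta_\perp Y_++\Delta_3(AY_+)\ge0$. Test this against a nonnegative function that equals a constant minus the squared radius near the support of $Y_+$. The result is $\int(d_\perp+d_3A)Y_+\le0$, where $d_\perp$ and $d_3$ are the dimensions of the two groups. Hence $Y_+=0$, and

$$w_i\le0. \tag{19}$$

A second differentiation gives

$$-\bigl[\Delta+gF'(w)\Delta_3\bigr]\Phi_{ij}=F''(w)\,w_iw_j\ \ge\ 0. \tag{20}$$

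The sign of the right side comes from (19) and the concavity of $h_-$. The operator is uniformly elliptic and $\Phi_{ij}$ vanishes at infinity, so the weak maximum principle yields $\Phi_{ij}\ge0$ for all $i,j$.

Each $\Phi_i$ therefore increases toward zero with every $|x_j|$, and

$$\partial_i^2\Phi(\mathbf r)=\Phi_i(\mathbf r)+x_i^2\Phi_{ii}(\mathbf r)\ \ge\ \Phi_i(0)=\partial_i^2\Phi(0),\qquad \Phi_i(0)\le0. \tag{21}$$

In particular, both $Pn$ and $(1-P)n$ are largest at the center. We insert (21) into $w=\mu-V+g\partial_3^2\Phi$ and $W=\mu-V-g(\partial_1^2+\partial_2^2)\Phi$, and obtain

$$w(0)-w(\mathbf r)\le V(\mathbf r)\le W(0)-W(\mathbf r),\qquad w(0)\le\mu\le W(0). \tag{22}$$

Next, let tildes mark the solution for some $\tilde\mu>\mu$. The difference $Y=w-\tilde w$ tends to $\mu-\tilde\mu<0$ at infinity. It satisfies (18) with $A=1+g\int_0^1F'(\tilde w+tY)\,dt$, so $w\le\tilde w$. Subtracting the two versions of (17) gives

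$$-\bigl[\Delta+gF'(\tilde w)\Delta_3\bigr](\tilde\Phi_i-\Phi_i)=\bigl[F'(\tilde w)-F'(w)\bigr]w_i\le0.$$

Thus $\tilde\Phi_i\le\Phi_i$. Evaluating this at the origin, we arrive at

$$w\le\tilde w,\qquad \tilde w(0)-w(0)\le\tilde\mu-\mu\le\tilde W(0)-W(0). \tag{23}$$

*Removal of the smoothness assumption.* For the actual $F$, let $F_\kappa(w)$ be the average of $[F(w-\kappa t)-\kappa]_+$ over a smooth probability density supported in $0\le t\le1$. These functions have all the properties used above, with the same Lipschitz bound. They satisfy $F_\kappa\le F$ and converge to $F$ uniformly as $\kappa\to0$.

Then $G_\kappa\le G$ and $G_\kappa\to G$. Dominated convergence gives

$$\|n_\kappa-n\|_2\le(1-q)^{-1}\|G_\kappa(v)-G(v)\|_2\to0.$$

The Hölder estimate is uniform in $\kappa$, so $w_\kappa\to w$ locally uniformly. Equations (22) and (23), and the monotonicity expressed by (19), therefore hold for the actual $F$.

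## III. RESULTS

### A. Critical particle number

Equation (22) shows that the density peaks at the origin. By (22) and (23), the peak $n_0=n(0)$ is a continuous function of $\mu$ that takes every positive value, and it increases strictly where it is positive. Since $n_1<n_c$ was arbitrary, Eq. (12) has exactly one solution for each peak density $n_0\in(0,n_c)$.

Define two profiles by

$$h_\pm\bigl(n_\pm(\mathbf r)\bigr)=h_\pm(n_0)-V(\mathbf r),\qquad 0\le n_\pm\le n_0, \tag{24}$$

with $n_\pm=0$ where the right side does not exceed $h_\pm(0^+)$. They describe gases in which the direct dipolar interaction is replaced by a contact coupling $-g/3$ or $2g/3$. By (H), both decay at least like a Gaussian.

Where $n>0$ we have $w=h_-(n)$ and $W=h_+(n)$, and where $n=0$ we have $w\le h_-(0^+)$. Equation (22) thus becomes

$$n_-(\mathbf r)\le n(\mathbf r)\le n_+(\mathbf r)\qquad\text{for all }\mathbf r. \tag{25}$$

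These solutions are consequently admissible densities. By Sec. II C, they are precisely the stable ones.

According to (23), they increase pointwise with $n_0$. They are continuous in $\mathbf r$, so $N$ increases strictly with $n_0$. Continuity in $L^2$ and the bound (25) make $N$ continuous in $n_0$, with $N\to0$ as $n_0\to0$. The stable particle numbers therefore fill an open interval $(0,N_c)$.

As $n_0\uparrow n_c$, the density, the fields $w$ and $W$, and the chemical potential increase to finite limits, which we mark with an asterisk. From now on $n_\pm$ are taken at $n_0=n_c$. Their particle numbers follow by integrating the volumes of their ellipsoidal level sets,

$$N_\pm=\frac{4\pi}{3\bar\omega^3}\int_0^{n_c}dn\,\bigl[2h_\pm(n_c)-2h_\pm(n)\bigr]^{3/2}. \tag{26}$$

Since $N_c=\int n_*$, Eq. (25) gives $N_-\le N_c\le N_+$.

### B. Extreme trap shapes

We now show that these bounds are strict and optimal. In the coordinates $\omega_ix_i$, the profiles $n_\pm$ are radial and independent of the trap. The shape enters only through $P$, whose multiplier becomes

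$$\frac{\omega_3^2k_3^2}{\omega_1^2k_1^2+\omega_2^2k_2^2+\omega_3^2k_3^2}. \tag{27}$$

Put $g\alpha_-=\mu_*-h_-(n_c)$ and $g\alpha_+=h_+(n_c)-\mu_*$. By (22), the two functions

$$\begin{aligned}\psi_-&=w_*+V-h_-(n_c)=g\,[\alpha_--Pn_*],\\ \psi_+&=h_+(n_c)-V-W_*=g\,[\alpha_+-(1-P)n_*]\end{aligned}$$

are nonnegative. Their sum is $g(n_c-n_*)$, and so

$$0\le\psi_\pm\le g\,(n_c-n_-). \tag{28}$$

If $N_c=N_-$, then $n_*=n_-$, and $Pn_-=\alpha_-$ on a ball about the origin. Averaging over rotations replaces $P$ by the angular mean of (27), which lies strictly between $0$ and $1$. This would make $n_-$ constant on the ball, a contradiction. The same argument with $1-P$ excludes $N_c=N_+$.

Let $\beta=\omega_3/\max(\omega_1,\omega_2)$. As $\beta\to0$, the multiplier (27) tends to zero almost everywhere. Since $n_*\le n_+$, it follows that

$$\int_\Omega Pn_*=\langle n_*,P1_\Omega\rangle\to0$$

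for every ball $\Omega$. The right side of (28) is independent of the trap and tends to zero at the origin. Averaging (28) over arbitrarily small balls therefore gives $\alpha_-\to0$.

Then $\int_\Omega\psi_-\to0$ on every ball. Because $\psi_-\ge0$, this means that $w_*\to h_-(n_c)-V$ locally in $L^1$. The density $n_*$ is a fixed continuous function of $w_*$ and is dominated by $n_+$. Hence $n_*\to n_-$ in $L^1$.

As $\beta\to\infty$, it is the multiplier of $1-P$ that tends to zero. The same steps, with $\psi_+$ and $W_*$, give $n_*\to n_+$ in $L^1$. We have thus proved our main result.

**Theorem.** *Assume (H), which holds for the TFD and HLF models at every temperature. For every trap (1), a stable density exists if and only if $N<N_c$, where*

$$N_-<N_c<N_+ \tag{29}$$

*and $N_\pm$ are given by (26). The stable density is unique, is nonincreasing in each $|x_i|$, and obeys (25). Moreover, $N_c/N_-\to1$ as $\beta\to0$, and $N_c/N_+\to1$ as $\beta\to\infty$.*

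At fixed $\bar\omega$, every trap shape thus works for $N\le N_-$, and none works for $N\ge N_+$. For each $N$ in between, sufficiently oblate traps hold the gas and sufficiently prolate ones do not.

### C. Zero temperature

We use the dimensionless coupling of Refs. [6,8,11],

$$\Lambda=\frac g{4\pi}\,\bar\omega^{1/2}N^{1/6}.$$

Put $k_0=6\pi^2/g$, $s=(6\pi^2n)^{1/3}/k_0$, and $h_\pm=\frac12k_0^2H_\pm(s)$, so that $H_+=H_-+2s^3$. Equation (29) becomes $\Lambda_-<\Lambda_c<\Lambda_+$, with

$$\Lambda_\pm=\frac{3\pi}2\Bigl(\frac{2I_\pm}{3\pi}\Bigr)^{1/6},\qquad I_\pm=\int_0^{s_c}ds\,s^2\bigl[H_\pm(s_c)-H_\pm(s)\bigr]^{3/2}. \tag{30}$$

Here $s_c$ is the position of the maximum of $H_-$. The decimals below are rounded values of these explicit expressions, and no proof depends on them.

In the TFD model, $H_-=s^2-\frac23s^3$ and $s_c=1$. Then

$$I_-=\frac{54}{5005}-\frac{40}{9009\sqrt3},\qquad I_+=\int_0^1ds\,s^2\Bigl(\frac73-s^2-\frac43s^3\Bigr)^{3/2}\approx0.420.$$

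In the HLF model, Eq. (8) gives the parametric form

$$s=\frac{b}{(1-b)^{2/3}R(b)},\qquad H_-=s^2\tau^{2/3}-2s^3D,$$

and the maximum lies at $b\approx0.523$. The resulting limits are:

| Model | $s_c$ | $\Lambda_-$ | $\Lambda_+$ | $N_+/N_-$ |
|---|---|---|---|---|
| TFD | 1 | 1.635 | 3.149 | 51 |
| HLF | 0.806 | 1.36 | 2.42 | 32 |

Reshaping the trap therefore changes the critical coupling by less than a factor of two.

Reference [3] measures the interaction by a parameter $\varepsilon$ built on the transverse frequency, so that $\Lambda=\beta^{1/6}N^{1/6}\varepsilon$. For its functional, the stability boundary obeys

$$\Lambda_-\,\beta^{-1/6}<(N^{1/6}\varepsilon)_c<\Lambda_+\,\beta^{-1/6}, \tag{31}$$

and the two sides are its exact asymptotes for $\beta\to0$ and $\beta\to\infty$. The numerical thresholds reported there, 1.96 at $\beta=1$ and 2.75 at $\beta=0.07$, both satisfy (31). The gain found for very prolate traps comes from their lower mean frequency. The unconditional stability for $\beta>5.2$ is an artifact of the Gaussian ansatz: none of these traps has a stable state once $N^{1/6}\varepsilon\ge2.4$.

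As an example, take the parameters considered in Ref. [6], namely $3\times10^4$ KRb molecules and trap frequencies $2\pi\times(63,36,200)$ Hz. Then $\Lambda\approx10.4\,d^2$, with the dipole moment $d$ in debye. In the HLF model at $T=0$, every trap (1) with this mean frequency holds the gas for $d\le0.36$. None holds it for $d\ge0.49$, which is below the permanent moment of 0.574 debye.

### D. Tilted dipoles and general Fermi surfaces

A weaker upper limit survives without (H) and without reflection symmetry. Let $T=0$, let the trap axes point in any direction, and let $e(n)$ be the infimum of the kinetic plus exchange energy over all momentum distributions of density $n$ that obey the Pauli principle.

By scaling, $e=f(n)\varphi(s)$, where $\varphi$ is an infimum of affine functions. It is therefore concave. The spherical trial state gives $\varphi\le1=\varphi(0)$, so $\varphi$ is also nonincreasing.

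Consider a stable density that is continuous and compactly supported. Replacing $\varphi$ by a tangent line gives a smooth upper bound on $e$ that touches it at any chosen density. Its second derivative there is $f''\,(\varphi+\frac45s\varphi')\le f''$. Equation (13), with a small symmetric square wave for $\chi$, then requires $f''(n)\ge g/3$. That is, $n\le k_0^2/g$ everywhere.

Now compress the cloud, $n\to\lambda^3n(\lambda\mathbf r)$, with $\lambda$ slightly above one. Since $\varphi$ is nonincreasing, the local energy becomes at most $\lambda^2\int e(n)$. The direct energy, which is at most $\frac g3\int n^2$, is multiplied by $\lambda^3$. Stability implies the virial inequality

$$\int Vn\le\int f(n)+\frac g2\int n^2\le\frac45k_0^2N.$$

Among densities bounded by $k_0^2/g$, the trap energy is least for a uniformly filled ellipsoid $V\le V_0$, where it equals $\frac35V_0N$. Hence $V_0\le\frac43k_0^2$. Since $N=(k_0^2/g)(4\pi/3)(2V_0)^{3/2}/\bar\omega^3$, we conclude that

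$$\Lambda\le\frac{3\pi}2\Bigl[\frac{2}{9\pi}\Bigl(\frac83\Bigr)^{3/2}\Bigr]^{1/6}<3.88 \tag{32}$$

for every harmonic trap and every orientation of the dipoles.

We close with two comments on the scope of these results. First, the optimal bounds (29) carry over to unrestricted Hartree-Fock theory if its uniform equation of state satisfies (H). We have proved (H) only for isotropic and spheroidal momentum distributions, and for tilted dipoles we have only (32). Second, all limits are taken within semiclassical theory for the normal phase. A real gas must occupy many oscillator levels in each direction for them to apply, so they do not restrict quasi-two-dimensional layers.
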